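# When the residue field has finite reducing projective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celikbas, Dey, Kobayashi and Matsui asked whether the residue field of every local ring has finite reducing projective dimension. They proved this, for infinite residue fields, for quotients of Cohen–Macaulay rings of minimal multiplicity by regular sequences. We show that for quotients of arbitrary Golod rings by regular sequences, with any residue field, it holds if and only if the curvature of the residue field is an integer. This extends their theorem and answers their question negatively. For Gorenstein rings we show that it holds only for complete intersections. It follows that a local ring is a complete intersection if and only if all its modules have finite reducing projective dimension, which answers a second question of the same authors.

## 1. Introduction

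Rings are commutative, Noetherian and local, with residue field $k$. Modules are finitely generated, and $M^a$ is the direct sum of $a$ copies of $M$. Syzygies $\Omega^nM$ are taken in minimal free resolutions.

A *reducing sequence* of length $r\ge0$ for an $R$-module $M$ is a family of exact sequences
$$0\to K_{j-1}^{a_j}\to K_j\to \Omega^{n_j}K_{j-1}^{b_j}\to0\qquad(1\le j\le r)$$
with $a_j,b_j\ge1$, $n_j\ge0$, $K_0=M$ and $\operatorname{pd}_RK_r<\infty$. The *reducing projective dimension* $\operatorname{red-pd}_RM$ is the infimum of these lengths [AT]. The original definition [AC] requires $n_j\ge1$.

We write $\beta_i^R(M)$ for the Betti numbers and $P^R_M(t)=\sum\beta_i^R(M)t^i$ for the Poincaré series. The *complexity* $\operatorname{cx}_RM$ is the infimum of the integers $u\ge0$ with $\beta_i^R(M)=O(i^{u-1})$. The *curvature* is $\operatorname{curv}_RM=\limsup\beta_i^R(M)^{1/i}$; it is always finite [Av, §4.2].

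### Previous results

Celikbas, Dey, Kobayashi and Matsui asked two questions.

1. Is $\operatorname{red-pd}_Rk$ finite for every $R$? [CDKM1, Question 1.1]
2. If every $R$-module has finite reducing projective dimension, is $R$ a complete intersection? [CDKM2, Question 1.2]

The first is also recorded as open in [CKLM, Remark 2.8]. To our knowledge, the best results so far are the following.

* Suppose $\widehat S\cong R/(\mathbf x)$, where $R$ is Cohen–Macaulay of minimal multiplicity, $\mathbf x$ is an $R$-regular sequence, and $k$ is infinite. Then $\operatorname{red-pd}_Sk<\infty$ [CDKM1, Theorem 1.2].
* If every $R$-module has finite reducing projective dimension, then $R$ is Gorenstein [CDKM2, Theorem 1.3].
* If $R$ is Gorenstein and $\operatorname{red-pd}_Rk\le2$, then $R$ is a complete intersection [CDKM2, Theorem 1.4].
* One has $\operatorname{cx}_RM\le\operatorname{red-pd}_RM$ *provided that* $\operatorname{cx}_RM<\infty$ [CDKM2, Corollary 4.3]. The complexity is finite if there is a reducing sequence with all $a_j=b_j=1$ [AT, Theorem 3.6].

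### New results

**Theorem A.** *Suppose $\widehat S\cong R/(\mathbf x)$, where $R$ is a Golod ring and $\mathbf x$ is a possibly empty $R$-regular sequence. The following are equivalent.*

1. *$\operatorname{red-pd}_Sk<\infty$.*
2. *$\operatorname{curv}_Sk$ is an integer.*
3. *The $S$-module $k$ has a reducing sequence with every $n_j=1$.*

A Cohen–Macaulay ring $R$ of minimal multiplicity and codimension $c$ is Golod, with $P_k^R=(1+t)^{\dim R}/(1-ct)$; see [Av, §5.2]. So Theorem A contains [CDKM1, Theorem 1.2]. It removes the hypothesis on $k$, and it gives the conclusion for the stricter definition of [AC] as well.

As an illustration, let $n\ge2$. The residue field of $k[x,y]/(x,y)^n$ has finite reducing projective dimension exactly when $n=d(d-1)$ for an integer $d$, that is, for $n=2,6,12,20,\dots$ (Corollary 6.1). In particular, Question 1 has a negative answer.

The next theorem answers Question 2 affirmatively. Its equivalences were known for $c\le2$.

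**Theorem B.** *If $M$ has finite Gorenstein dimension, then $\operatorname{cx}_RM\le\operatorname{red-pd}_RM$. For every integer $c\geq0$, the following are equivalent.*

1. *$R$ is a complete intersection of codimension at most $c$.*
2. *$\operatorname{red-pd}_RM\le c$ for every $R$-module $M$.*
3. *$R$ is Gorenstein and $\operatorname{red-pd}_Rk\le c$.*

*Moreover, $R$ is a complete intersection if and only if every $R$-module has finite reducing projective dimension.*

Both criteria for the residue field are cases of a single statement.

**Theorem C.** *Let $(Q,\mathfrak n)$ be regular, and let $I_1,\dots,I_l\subseteq\mathfrak n^2$ be ideals such that each $R_j=Q/I_j$ is Golod or Gorenstein, and*
$$\operatorname{Tor}^Q_{>0}\bigl(Q/(I_1+\dots+I_{j-1}),R_j\bigr)=0\qquad(2\le j\le l).$$
*Put $R=Q/(I_1+\dots+I_l)$, and suppose $\widehat S\cong R/(\mathbf x)$ for an $R$-regular sequence $\mathbf x$.*

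*Then $\operatorname{red-pd}_Sk<\infty$ if and only if each $R_j$ is either a complete intersection or a Golod ring with $\operatorname{curv}_{R_j}k\in\mathbb Z$. In that case $k$ has a reducing sequence with all syzygy exponents equal to $1$.*

Section 3 constructs reducing sequences, more generally along towers of Golod homomorphisms (Theorem 3.4). Sections 4 and 5 give the two obstructions. Section 6 deduces the three theorems and gives examples.

## 2. Golod homomorphisms

Let $\mathsf D(R)$ be the derived category of complexes with finitely generated total homology. We grade homologically, so $(\Sigma X)_i=X_{i-1}$. The Betti numbers of a complex are $\beta_i^R(X)=\dim_k\mathrm H_i(k\otimes_R^{\mathbf L}X)$. The symbol $\preceq$ denotes coefficientwise inequality.

A surjection $\varphi\colon A\to B$ of local rings is *Golod* if
$$P_k^B=\frac{P_k^A}{1-t(P_B^A-1)}.$$
A ring $R$ is *Golod* if $Q\to\widehat R=Q/I$ is Golod, where $(Q,\mathfrak n)$ is regular and $I\subseteq\mathfrak n^2$.

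For any surjection $\varphi\colon A\to B$ with $1\le c=\operatorname{pd}_AB<\infty$, put $h_i=\beta_i^A(B)$ and
$$h(s)=\sum_{i=1}^ch_is^{c-i},\qquad \chi(s)=s^{c+1}-h(s).$$
The integers $h_1,\dots,h_c$ are positive. Hence $\chi$ has a unique positive root $\lambda(\varphi)$, the solution of $\sum h_i\lambda^{-i-1}=1$. If $c=1$, then $\ker\varphi$ is generated by a nonzerodivisor, $\chi=s^2-1$, and $\lambda(\varphi)=1$.

If $R$ is Golod and not regular, then $P_k^R=(1+t)^{\dim Q}/(1-\sum h_it^{i+1})$. Therefore
$$\operatorname{curv}_Rk=\lambda(Q\to\widehat R).\tag{2.1}$$

**Lemma 2.1.** *Put $\lambda=\lambda(\varphi)$. If $c\ge2$, every root $z\ne\lambda$ of $\chi$ satisfies $|z|<\lambda$. For any $c\ge1$, if $\lambda^m\in\mathbb Q$ for some $m\ge1$, then $\lambda\in\mathbb Z$.*

*Proof.* We may assume $c\ge2$. If $\chi(z)=0$ and $|z|\ge\lambda$, then
$$1=\sum h_i\operatorname{Re}(z^{-i-1})\le\sum h_i\lambda^{-i-1}=1.$$
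Equality forces $z^{-2}=\lambda^{-2}$ and $z^{-3}=\lambda^{-3}$, so $z=\lambda$.

If $\lambda^m$ is rational, all conjugates of $\lambda$ have modulus $\lambda$. They are roots of $\chi$, so they equal $\lambda$. Thus $\lambda$ is a rational algebraic integer. ∎

**Lemma 2.2.** *Let $X\in\mathsf D(B)$ have homology annihilated by the maximal ideal. Then*
$$P_X^B\preceq P_k^B\cdot\sum_i\dim_k\mathrm H_i(X)\,t^i.$$
*If equality holds, then $X\cong\bigoplus_i\Sigma^i\mathrm H_i(X)$.*

*Proof.* We induct on the number of nonzero homology modules. Let $j$ be the least degree with $\mathrm H_j(X)\neq0$, and consider the truncation triangle
$$X'\to X\to\Sigma^j\mathrm H_j(X)\xrightarrow{\delta}\Sigma X'.$$
The inequality follows from the long exact sequence of Tor. If equality holds for $X$, then it holds for $X'$, and $\mathrm H(k\otimes^{\mathbf L}_B\delta)=0$. By induction, $X'$ is a direct sum of shifts of $k$.

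A morphism $\alpha\colon Y\to\Sigma^ik$ is represented by a linear map $F_i\otimes_Bk\to k$, where $F$ is a minimal free resolution of $Y$. This linear map is $\mathrm H_i(k\otimes_B^{\mathbf L}\alpha)$. So every component of $\delta$ is zero, and the triangle splits. ∎

For Golod rings, the triangle in the next lemma can also be read off from Golod's resolution; compare the proof of [CDEKPU, Theorem 1.1].

**Lemma 2.3.** *Let $\varphi\colon A\to B$ be surjective with $1\le c=\operatorname{pd}_AB<\infty$, and put $Z=B\otimes_A^{\mathbf L}k$. If $\varphi$ is Golod or $c=1$, there is a triangle in $\mathsf D(B)$*
$$Z\to k\to\bigoplus_{i=1}^c\Sigma^{i+1}k^{h_i}\to\Sigma Z.$$

*Proof.* Consider the truncation triangle $Z_+\to Z\to k\to\Sigma Z_+$. The homology of $Z_+$ is $k^{h_i}$ in degree $i$, for $1\le i\le c$, and zero otherwise. This settles the case $c=1$.

Since $P_Z^B=P_k^A$, Lemma 2.2 gives
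$$P_k^B\preceq P_k^A+tP_{Z_+}^B\preceq P_k^A+t(P_B^A-1)P_k^B.\tag{2.2}$$
If $\varphi$ is Golod, the two ends agree. Then $Z_+\cong\bigoplus\Sigma^ik^{h_i}$ by Lemma 2.2. ∎

The inequalities (2.2) do not use the Golod hypothesis. They give Serre's inequality
$$P_k^B\preceq P_k^A\big/\bigl(1-t(P_B^A-1)\bigr).\tag{2.3}$$

**Lemma 2.4.** *Let $(Q,\mathfrak n)$ be regular, $A=Q/I$ and $R'=Q/I'$, with $I,I'\subseteq\mathfrak n^2$ and $I'\ne0$. Suppose $R'$ is Golod and $\operatorname{Tor}_{>0}^Q(A,R')=0$. Then $A\to B=Q/(I+I')$ is Golod, and $P_B^A=P_{R'}^Q$.*

*Proof.* The last equality follows by tensoring a minimal $Q$-free resolution of $R'$ with $A$. Multiplying (2.3) by $P_k^Q$ then gives $P_k^QP_k^B\preceq P_k^AP_k^{R'}$.

Let $F$ and $F'$ be minimal free resolutions of $k$ over $A$ and $R'$. Then $F\otimes_QF'$ is a minimal complex of free $B$-modules. Its homology is $\operatorname{Tor}^Q(k,k)$, because $\operatorname{Tor}_{>0}^Q(F_i,F'_j)=0$ for all $i,j$. Lemma 2.2 gives $P_k^AP_k^{R'}\preceq P_k^QP_k^B$. Hence equality holds in (2.3). ∎

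## 3. Constructing reducing sequences

For $X,Y\in\mathsf D(R)$, write $X\rightsquigarrow Y$ if $Y$ is a cone of a morphism $\Sigma^{-2}X^b\to X^a$ with $a,b\ge1$. Equivalently, there is a triangle
$$X^a\to Y\to\Sigma^{-1}X^b\xrightarrow{\delta}\Sigma X^a.\tag{3.1}$$
Write $X\rightsquigarrow^*Y$ for a finite, possibly empty, chain of such steps. Call $X$ *reducible* if $X\rightsquigarrow^*Y$ for some perfect complex $Y$. Exact functors preserve the relation $\rightsquigarrow$.

**Lemma 3.1.** *Let $M$ be a module with $M=X_0\rightsquigarrow X_1\rightsquigarrow\dots\rightsquigarrow X_r$ and $X_r$ perfect. Then $M$ has a reducing sequence of length $r$ with every $n_j=1$.*

*Proof.* Let $\mathcal F$ be the class of objects isomorphic to bounded complexes of finite free modules concentrated in degrees $\le0$. It is closed under extensions and under $\Sigma^{-1}$. Also $\operatorname{Hom}_{\mathsf D(R)}(F,\Sigma N)=0$ for every $F\in\mathcal F$ and every module $N$.

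We construct the modules $K_j$ together with morphisms $X_j\to K_j$ whose fibers lie in $\mathcal F$. Start with the identity of $M$. Suppose $f\colon X\to K$ has fiber in $\mathcal F$, where $K$ is a module, and let (3.1) be given.

Choose a minimal free cover $0\to\Omega K\to G\to K\to0$. The connecting morphism $\Sigma^{-1}K\to\Omega K$ has fiber $\Sigma^{-1}G$. By the octahedral axiom, the composite
$$g\colon\Sigma^{-1}X\to\Sigma^{-1}K\to\Omega K$$
has fiber in $\mathcal F$. The Hom vanishing above gives a morphism $\eta\colon\Omega K^b\to\Sigma K^a$ with $\eta\circ g^{\oplus b}=(\Sigma f^{\oplus a})\circ\delta$. It is the class of an extension of modules
$$0\to K^a\to K'\to\Omega K^b\to0.$$

Complete this commutative square to a $3\times3$ diagram of triangles [BBD, Proposition 1.1.11]. We obtain a morphism $Y\to K'$ whose fiber is an extension of the fibers of $g^{\oplus b}$ and $f^{\oplus a}$. That fiber lies in $\mathcal F$, which completes the inductive step.

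Finally, $X_r$ and the fiber of $X_r\to K_r$ are perfect, so $\operatorname{pd}_RK_r<\infty$. ∎

Let $\mathbb N[s]$ be the set of polynomials with nonnegative integer coefficients. For $W=\sum w_js^j\in\mathbb N[s]$, put
$$W\cdot X=\bigoplus_j(\Sigma^{-j}X)^{w_j}.$$
There are two elementary steps. The cone of a zero morphism gives
$$W\cdot X\rightsquigarrow(a+bs)W\cdot X\qquad(a,b\ge1).\tag{3.2}$$

Next, let $J\in\mathbb N[s]$ satisfy $sJ\preceq W$ and $J\preceq sW$. Then $sJ\cdot X$ is a summand of both $s^2W\cdot X$ and $W\cdot X$. Consider the morphism $s^2W\cdot X\to W\cdot X$ which is the identity on this summand and zero elsewhere. Its cone is $\bigl((W-sJ)+(sW-J)\bigr)\cdot X$. Hence
$$W\cdot X\rightsquigarrow(1+s)(W-J)\cdot X.\tag{3.3}$$

These two steps suffice to reach a multiple of any polynomial with positive coefficients.

**Lemma 3.2.** *Let $U=\sum_{j=0}^Lu_js^j$, where $L\ge3$ and all $u_j$ are positive integers. There are integers $C,q\ge1$ such that $X\rightsquigarrow^*C(1+s)^qU\cdot X$ for every $X$.*

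*Proof.* Put $D=\max u_j$ and
$$W=(u_0+u_Ls)(1+s)^{L-3}(1+Ds)(D+s).$$
The constant and leading coefficients of $W$ are $Du_0$ and $Du_L$. Its coefficients in degrees $1,\dots,L-1$ are at least $D^2+1$. So $J=W-DU$ lies in $\mathbb N[s]$ and is supported in degrees $1,\dots,L-1$.

Choose $q\ge1$ at least as large as every coefficient of $J$. For $0\le i\le q$, put
$$W_i=qW-iJ=(q-i)W+iDU.$$
The coefficients of $W_i$ in degrees $0,\dots,L$ are all at least $q$. Therefore $sJ\preceq W_i$ and $J\preceq sW_i$. These inequalities persist after multiplication by $(1+s)^i$, so (3.3) gives
$$(1+s)^iW_i\cdot X\rightsquigarrow(1+s)^{i+1}W_{i+1}\cdot X\qquad(0\le i<q).$$

The polynomial $W_0=qW$ is a product of linear factors with positive integer coefficients. Thus $X\rightsquigarrow^*W_0\cdot X$ by (3.2). Since $W_q=qDU$, we can take $C=qD$. ∎

The next proposition is the main step. Its case $c=1$ is a derived version of the argument for [CDKM1, Proposition 3.9].

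**Proposition 3.3.** *Let $\varphi\colon A\to B$ be surjective with $1\le c=\operatorname{pd}_AB<\infty$. Assume either that $c=1$, or that $\varphi$ is Golod and $\lambda(\varphi)\in\mathbb Z$. If $k$ is reducible in $\mathsf D(A)$, then it is reducible in $\mathsf D(B)$.*

*Proof.* Put $d=\lambda(\varphi)$, which is an integer in both cases. Write $\chi=(s-d)p$ with $p=\sum_{j=0}^cp_js^j\in\mathbb Z[s]$. Setting $p_{-1}=0$ and comparing coefficients, we get
$$p_c=1,\qquad p_{c-1}=d,\qquad dp_j=p_{j-1}+h_{c-j}\quad(0\le j<c).$$
Thus $p_0,\dots,p_c$ are positive, and $E=s^2p-(s+d)s^{c+1}$ lies in $\mathbb N[s]$.

Apply Lemma 3.2 to $U=(1+s)^2p$. It gives $v\in\mathbb N[s]$ with $k\rightsquigarrow^*vp\cdot k$ in $\mathsf D(B)$. Put $w=(s+d)v$. Since $(s^2-d^2)p=(s+d)\chi$, we have
$$s^2vp=ws^{c+1}+vE,\qquad d^2vp=wh+vE.\tag{3.4}$$

Let $Z=B\otimes^{\mathbf L}_Ak$. Applying $\Sigma^{-c-1}$ to the triangle of Lemma 2.3 gives a morphism $\gamma\colon s^{c+1}\cdot k\to h\cdot k$ with cone $s^c\cdot Z$. By (3.4), the direct sum of $w\cdot\gamma$ and the identity of $vE\cdot k$ is a morphism
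$$\Sigma^{-2}(vp\cdot k)\to(vp\cdot k)^{d^2}.$$
Its cone is $ws^c\cdot Z$. Therefore $k\rightsquigarrow^*ws^c\cdot Z$.

The functor $ws^c\cdot(B\otimes_A^{\mathbf L}-)$ maps $\mathsf D(A)$ to $\mathsf D(B)$, because $\operatorname{pd}_AB<\infty$. It is exact, preserves perfect complexes, and sends $k$ to $ws^c\cdot Z$. Hence $ws^c\cdot Z$ is reducible in $\mathsf D(B)$, and so is $k$. ∎

**Theorem 3.4.** *Suppose there are surjections $A_0\to A_1\to\dots\to A_n=\widehat S$ with $A_0$ regular, each of which is one of the following:*

* *the quotient by a nonzerodivisor;*
* *a Golod homomorphism $\varphi$ of finite positive projective dimension with $\lambda(\varphi)\in\mathbb Z$.*

*Then the $S$-module $k$ has a reducing sequence with every $n_j=1$.*

*Proof.* The module $k$ is perfect over $A_0$. By Proposition 3.3, there is a chain $k=X_0\rightsquigarrow\dots\rightsquigarrow X_r$ in $\mathsf D(\widehat S)$ with $X_r$ perfect.

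By induction, every $X_j$ has homology of finite length. Restriction of scalars therefore gives a chain in $\mathsf D(S)$. The complex $k\otimes_S^{\mathbf L}X_r\cong k\otimes_{\widehat S}^{\mathbf L}X_r$ has bounded homology, so $X_r$ is perfect over $S$. Now apply Lemma 3.1. ∎

## 4. The arithmetic obstruction

**Proposition 4.1.** *Let $A\to B$ be surjective with $\operatorname{pd}_AB<\infty$; the case $A=B$ is allowed. If $M$ is a $B$-module with $\operatorname{red-pd}_BM<\infty$, then $(\operatorname{curv}_AM)^m\in\mathbb Q$ for some $m\ge1$.*

*Proof.* All Betti numbers and curvatures in this proof are taken over $A$. Consider an exact sequence
$$0\to N^a\to K\to\Omega_B^nN^b\to0$$
of $B$-modules, and put $m=n+1$. For $i>\operatorname{pd}_AB$ we have $\beta_i(\Omega_B^nN)=\beta_{i+n}(N)$. For such $i$, the long exact sequence of $\operatorname{Tor}^A(k,-)$ gives
$$\beta_i(K)\le a\beta_i(N)+b\beta_{i+n}(N)$$
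and
$$|b\beta_{i+m}(N)-a\beta_i(N)|\le\beta_i(K)+\beta_{i+1}(K).\tag{4.1}$$

By the first inequality, curvature does not increase along a reducing sequence. The last module has curvature $0$. We may assume $\lambda=\operatorname{curv}M>0$. Then some step has $\operatorname{curv}N=\lambda>\operatorname{curv}K$.

For this step, (4.1) shows that $(b-at^m)P_N^A(t)$ has radius of convergence greater than $1/\lambda$. By Pringsheim's theorem, a power series with nonnegative coefficients and radius of convergence $1/\lambda$ is singular at $t=1/\lambda$. This applies to $P_N^A$. So $b-at^m$ vanishes at $1/\lambda$, that is, $\lambda^m=a/b$. ∎

## 5. The Gorenstein obstruction

**Theorem 5.1.** *Let $A\to B$ be surjective with $\operatorname{pd}_AB<\infty$. If $M$ is a $B$-module of finite Gorenstein dimension over $A$, then $\operatorname{cx}_AM\le\operatorname{red-pd}_BM$.*

Inequality (4.1) alone allows exponential growth when $a>b$. We exclude this by also estimating self-extensions.

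Let $\mathfrak m$ be the maximal ideal of $A$, and put $(-)^*=\operatorname{Hom}_A(-,A)$. Let $\mathsf T$ be the homotopy category of totally acyclic complexes, that is, complexes $T$ of finite free $A$-modules such that $T$ and $T^*$ are exact. Put $C(T)=\operatorname{coker}(T_1\to T_0)$. We use two standard facts [Bu, BJO].

* The functor $C$ is an equivalence from $\mathsf T$ to the stable category of totally reflexive modules.
* It induces a fully faithful exact functor from $\mathsf T$ to $\mathsf D_{\rm sg}(A)$, the Verdier quotient of $\mathsf D(A)$ by the perfect complexes.

The essential image of the second functor is a triangulated subcategory. Hence it contains every module of finite Gorenstein dimension.

For $T\in\mathsf T$ and $i\in\mathbb Z$, put $\hat\beta_i(T)=\dim_k\mathrm H_i(T\otimes_Ak)$. For $u\ge0$, let
$$\mathsf T_u=\{T\in\mathsf T:\hat\beta_i(T)=O(|i|^{u-1})\text{ as }|i|\to\infty\}.$$
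For $u=0$ the condition says that $\hat\beta_i(T)=0$ for $|i|\gg0$. Each $\mathsf T_u$ is closed under shifts, cones, direct summands and $(-)^*$.

Let $\Lambda$ be the Koszul complex on a generating set of $\mathfrak m$. Multiplication by any element of $\mathfrak m$ is null-homotopic on $\Lambda$. So morphisms in $\mathsf T$ to or from an object $T\otimes_A\Lambda$ form $k$-vector spaces.

**Lemma 5.2.** *Let $T,Y\in\mathsf T$ and $X=T\otimes_A\Lambda$. The spaces $\operatorname{Hom}_{\mathsf T}(Y,\Sigma^iX)$ and $\operatorname{Hom}_{\mathsf T}(X,\Sigma^iY)$ are finite-dimensional. If $Y\in\mathsf T_u$, their dimensions are $O(|i|^{u-1})$.*

*Proof.* Put $N=C(T)$. The chain map $T\to N$ induces a quasi-isomorphism
$$\operatorname{Hom}_A(Y,T)\to\operatorname{Hom}_A(Y,N).$$
Indeed, $\mathrm H^0$ of each side is the module of stable homomorphisms $C(Y)\to N$. On the left this is the equivalence above, and on the right it follows from the exactness of $Y^*$. Shifting $Y$ handles the other degrees.

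Tensoring with $\Lambda$ gives
$$\operatorname{Hom}_{\mathsf T}(Y,\Sigma^iX)\cong\mathrm H^i\operatorname{Hom}_A(Y,N\otimes_A\Lambda).$$
The complex $N\otimes_A\Lambda$ is bounded, and its homology is a finite-dimensional $k$-vector space. The functor $\operatorname{Hom}_A(Y,-)$ is exact and preserves quasi-isomorphisms between bounded complexes. Filtering $N\otimes_A\Lambda$ by its truncations, we get
$$\dim_k\operatorname{Hom}_{\mathsf T}(Y,\Sigma^iX)\le\sum_j\dim_k\mathrm H_j(N\otimes_A\Lambda)\cdot\hat\beta_{i+j}(Y).$$
This proves the claims for the first space.

For the second, use $\operatorname{Hom}_{\mathsf T}(X,\Sigma^iY)\cong\operatorname{Hom}_{\mathsf T}(Y^*,\Sigma^iX^*)$. The first case applies because $X^*$ is a shift of $T^*\otimes_A\Lambda$. ∎

**Lemma 5.3.** *Let $X=T\otimes_A\Lambda$ with $T\in\mathsf T$, and let*
$$\Sigma^{-m}X^b\xrightarrow{\phi}X^a\to Y\to\Sigma^{1-m}X^b$$
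*be a triangle with $a,b,m\ge1$ and $Y\in\mathsf T_u$. If $a=b$, then $X\in\mathsf T_{u+1}$. If $a\ne b$, then $X\in\mathsf T_u$.*

*Proof.* If $a=b$, the long exact sequence gives
$$|\hat\beta_{i+m}(X)-\hat\beta_i(X)|\le\hat\beta_i(Y)+\hat\beta_{i+1}(Y)\qquad(i\in\mathbb Z).$$
Summing along residue classes modulo $m$, in both directions, shows that $X\in\mathsf T_{u+1}$.

Assume $a\ne b$, and put $e_i=\dim_k\operatorname{Hom}_{\mathsf T}(X,\Sigma^iX)$. Apply the functors $\operatorname{Hom}_{\mathsf T}(-,\Sigma^iX)$ and $\operatorname{Hom}_{\mathsf T}(X,\Sigma^{i+m}-)$ to the triangle. By Lemma 5.2, they give respectively
$$ae_i-be_{i+m}=O(|i|^{u-1}),\qquad be_i-ae_{i+m}=O(|i|^{u-1}).$$
Eliminating $e_{i+m}$ gives $(a^2-b^2)e_i=O(|i|^{u-1})$. Thus $e_i$ grows at most polynomially.

Define $\phi_q\colon\Sigma^{-qm}X^{b^q}\to X^{a^q}$ by $\phi_1=\phi$ and
$$\phi_{q+1}=\phi_q^{\oplus a}\circ(\Sigma^{-qm}\phi)^{\oplus b^q}.$$
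By the octahedral axiom, the cone of each $\phi_q$ lies in $\mathsf T_u$. View $\phi_q$ as an $a^q\times b^q$ matrix with entries in the vector space $\operatorname{Hom}_{\mathsf T}(\Sigma^{-qm}X,X)$, which has dimension $e_{qm}$.

Suppose $a>b$. Since $e_i$ grows at most polynomially, we can choose $q$ with $a^q>b^qe_{qm}$. The rows of $\phi_q$ are then linearly dependent over $k$. Lift the coefficients of a nontrivial relation to $A$. One of them is a unit, so they form the first row of an invertible matrix $g$ over $A$. The first row of $g\phi_q$ is zero. Hence $X$ is a direct summand of $\operatorname{cone}(g\phi_q)\cong\operatorname{cone}(\phi_q)$, and $X\in\mathsf T_u$.

If $b>a$, the same argument with columns shows that $\Sigma^{1-qm}X$ is a direct summand of $\operatorname{cone}(\phi_q)$ for large $q$. Again $X\in\mathsf T_u$. ∎

*Proof of Theorem 5.1.* Take a reducing sequence $K_0,\dots,K_r$ for $M$ over $B$, and put $m_j=n_j+1$. Finite free $B$-modules are zero in $\mathsf D_{\rm sg}(A)$. So in that category $K_r\cong0$, and there are triangles
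$$\Sigma^{-m_j}K_{j-1}^{b_j}\to K_{j-1}^{a_j}\to K_j\to\Sigma^{1-m_j}K_{j-1}^{b_j}.$$

The object $K_0=M$ lies in the essential image of $\mathsf T$, and hence so does every $K_j$. By full faithfulness, we get triangles of the same form in $\mathsf T$ on objects $T^{(0)},\dots,T^{(r)}$, with $T^{(r)}\cong0$.

Tensor these triangles with $\Lambda$ and apply Lemma 5.3 for $j=r,r-1,\dots,1$. This shows that $T^{(0)}\otimes_A\Lambda\in\mathsf T_r$.

Isomorphisms in $\mathsf D_{\rm sg}(A)$ preserve all sufficiently high Betti numbers. Also, $\Lambda\otimes_Ak$ has zero differential. So for $i\gg0$,
$$\beta_i^A(M)=\hat\beta_i(T^{(0)})\le\hat\beta_i(T^{(0)}\otimes_A\Lambda)=O(i^{r-1}).\qquad∎$$

## 6. Proofs of the main theorems, and examples

We use Gulliksen's theorem: $\operatorname{cx}_Rk<\infty$ if and only if $R$ is a complete intersection, and in that case $\operatorname{cx}_Rk$ is the codimension of $R$. See [Gu] or [Av, §8.1].

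*Proof of Theorem B.* The inequality is Theorem 5.1 with $A=B=R$. Together with Gulliksen's theorem, it gives (3)⇒(1). The implication (1)⇒(2) is due to Bergh [Be]; see also [CDKM2, §2].

If every $R$-module has finite reducing projective dimension, then $R$ is Gorenstein by [CDKM2, Theorem 1.3]. This gives (2)⇒(3). It also gives the final assertion, by taking $c=\operatorname{red-pd}_Rk$. ∎

*Proof of Theorem C.* We may discard zero ideals, so assume that every $I_j$ is nonzero.

*Sufficiency.* Put $A_j=Q/(I_1+\dots+I_j)$, with $A_0=Q$.

If $R_j$ is Golod with $\operatorname{curv}_{R_j}k\in\mathbb Z$, then $A_{j-1}\to A_j$ is Golod of finite projective dimension by Lemma 2.4. That lemma and (2.1) give $\lambda(A_{j-1}\to A_j)=\operatorname{curv}_{R_j}k\in\mathbb Z$.

If $R_j$ is a complete intersection, then $I_j$ is generated by a $Q$-regular sequence. The Tor condition says that its Koszul complex over $A_{j-1}$ is acyclic, so the sequence is $A_{j-1}$-regular.

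Finally, $R\to\widehat S$ is a composite of quotients by nonzerodivisors. So Theorem 3.4 applies.

*Necessity.* Completing a reducing sequence shows that $\operatorname{red-pd}_{\widehat S}k<\infty$.

Let $F^{(i)}$ be a finite $Q$-free resolution of $R_i$. By the Tor condition, $\bigotimes_iF^{(i)}$ resolves $R$. Hence $R_j\otimes_Q\bigotimes_{i\ne j}F^{(i)}$ is a finite $R_j$-free resolution of $R$. It follows that $\operatorname{pd}_{R_j}\widehat S<\infty$ for every $j$.

If $R_j$ is Golod, then Proposition 4.1, equation (2.1) and Lemma 2.1 show that $\operatorname{curv}_{R_j}k\in\mathbb Z$. If $R_j$ is Gorenstein, then Theorem 5.1 gives $\operatorname{cx}_{R_j}k<\infty$, so $R_j$ is a complete intersection. ∎

*Proof of Theorem A.* Since $R/(\mathbf x)$ is complete, we may replace $R$ by $\widehat R$. The residue field of a complete intersection has curvature $0$ or $1$. So Theorem C with $l=1$ shows that (1) and (3) are each equivalent to $\operatorname{curv}_Rk\in\mathbb Z$.

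Factoring out a nonzerodivisor divides the Poincaré series of $k$ by $1+t$ or by $1-t^2$ [Av, Proposition 3.3.5]. Therefore
$$\max\{1,\operatorname{curv}_Sk\}=\max\{1,\operatorname{curv}_Rk\}.$$
A curvature less than $1$ is $0$. Hence $\operatorname{curv}_Sk$ is an integer exactly when $\operatorname{curv}_Rk$ is. ∎

These results decide the question for every ring whose codepth, $\operatorname{edim}R-\operatorname{depth}R$, is at most two.

**Corollary 6.1.** *Let $R$ have codepth at most two. Write $\widehat R=Q/I$ with $(Q,\mathfrak n)$ regular and $I\subseteq\mathfrak n^2$, and let $\mu$ be the minimal number of generators of $I$. Then $\operatorname{red-pd}_Rk<\infty$ if and only if $R$ is a complete intersection or $\mu=d^2-d+1$ for some integer $d\ge2$.*

*Proof.* By Theorem B, we may assume that $R$ is not a complete intersection. Then it has codepth two, and it is Golod by a theorem of Scheja [Av, Proposition 5.3.4]. Here $h_1=\mu\ge2$ and $h_2=\mu-1$, so
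$$\chi=(s+1)\bigl(s^2-s-(\mu-1)\bigr).$$
Apply (2.1) and Theorem A. ∎

**Examples 6.2.** Let $k$ be any field.

(a) The residue field has infinite reducing projective dimension over $k[[x,y]]/(x^2,xy)$ and over $k[x,y]/(x,y)^3$, where $\mu=2$ and $\mu=4$. By Theorem B, the same holds over the Gorenstein ring
$$k[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2).$$

(b) It has finite reducing projective dimension over $k[[x,y]]/(x^3,x^2y,xy^2)$, where $\mu=3$. This ring is not Cohen–Macaulay, so it is not covered by [CDKM1, Theorem 1.2].

(c) It has finite reducing projective dimension over $R=k[x,y]/(x,y)^{d(d-1)}$ for every $d\ge2$. Here
$$P_k^R=\frac{1+t}{(1-dt)(1+(d-1)t)}.$$
For the rings in [CDKM1, Theorem 1.2], the only possible negative pole of the Poincaré series of $k$ is $-1$. So that theorem covers none of these rings with $d\ge3$.

(d) Let $S=k[x,y]/(x,y)^6\otimes_kk[z,w]/(z,w)^3$. Then $\operatorname{curv}_Sk=\max\{3,(1+\sqrt{13})/2\}=3$, but $\operatorname{red-pd}_Sk=\infty$ by Theorem C. So integrality of the curvature is not sufficient over arbitrary local rings.

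The sequences constructed in Section 3 can be long. For Golod rings of depth zero, three steps always suffice.

**Proposition 6.3.** *If $R$ is Golod of depth zero, then $\operatorname{red-pd}_Rk$ is either at most $3$ or infinite.*

*Proof.* We may assume that $R$ is not a field and, by Theorem A, that $d=\operatorname{curv}_Rk$ is an integer. Use the notation of Section 2 for $Q\to\widehat R$. Here $c=\operatorname{edim}R$, so [CDEKPU, Theorem 1.1] states that
$$\Omega^{c+1}k\cong\bigoplus_{i=1}^c(\Omega^{c-i}k)^{h_i}.$$
If $c=1$, then $K_1=k\oplus\Omega k$ is its own syzygy, and two steps suffice. Assume $c\ge2$.

Work in $\mathbb R[s]/(\chi)$, with basis $1,s,\dots,s^c$. For an element $W$ with nonnegative integer coordinates $w_j$, put $M(W)=\bigoplus_j(\Omega^jk)^{w_j}$. The displayed isomorphism gives $\Omega M(W)\cong M(sW)$.

Let $p=\chi/(s-d)$ and $v=p/p(d)$. Then $sv=dv$, and $v$ has positive rational coordinates by the proof of Proposition 3.3. The root $d$ is simple since $p(d)>0$. By Lemma 2.1, it follows that $(s/d)^N\to v$ as $N\to\infty$. Put
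$$W=1+s^N,\qquad J=W-\Bigl(1-\frac1{2d}\Bigr)d^Nv.$$
After division by $d^N$, the elements $J$, $W-sJ$ and $sW-J$ tend to $\frac1{2d}v$, $\frac12v$ and $(d-\frac1{2d})v$. Fix $N$ so large that all three have positive coordinates. Choose $a\ge1$ such that $aJ$ has integer coordinates.

The first step is the split extension $K_1=k^a\oplus\Omega^Nk^a\cong M(aW)$.

For the second step, take a minimal free cover $0\to M(asJ)\to G\to M(aJ)\to0$. Add to it the split sequence with left term $M(a(W-sJ))$ and right term $M(a(sW-J))$. The result is
$$0\to K_1\to K_2\to\Omega K_1\to0,$$
where $K_2=G\oplus M(V)$ and $V=a(1+s)(W-J)$.

Since $V$ is a scalar multiple of $v$, we have $\Omega M(V)\cong M(V)^d$. Adding the split sequence $0\to G^d\to G^{d+1}\to G\to0$ to a minimal free cover of $M(V)$ gives
$$0\to K_2^d\to K_3\to K_2\to0$$
with $K_3$ free. This is the third step. ∎
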